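\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbf D}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cM}{\mathcal M}
\newcommand{\cA}{\mathcal A}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\br}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Op}{Op}

\title{Completely integrable systems for exceptional Weyl groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{commuting differential operators, Calogero--Moser systems, small $K$-types}
\subjclass{81R12, 33C67, 43A90}

\begin{document}
\begin{abstract}
We classify the completely integrable Schr\"odinger operators invariant under an exceptional Weyl group, with no assumption on the periodicity, the growth or the poles of the potential. This completes the classification obtained for the classical Weyl groups by Ochiai, Oshima and Sekiguchi. In type $G_2$ there are, besides the systems of Calogero--Moser type and of type $AG_2$, sporadic elliptic, hyperbolic and rational systems. As an application we find all the systems with regular singularities at infinity, answering a question raised by Oda and Shimeno in their study of small $K$-types.
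\end{abstract}
\maketitle

\section{Introduction}
Let $\varSigma$ be an irreducible reduced root system in a Euclidean space $\fa$ of dimension $n\ge2$, and let $W$ be its Weyl group. We identify $\fa$ with its dual and write $|x|^2=x\cdot x$ also on $\fa_\C$. After a gauge transformation, the radial part of the Casimir operator on a Riemannian symmetric space becomes a Schr\"odinger operator
\[
L=-\Delta+R(x).
\]
It has the following property, as do the hypergeometric operators of Heckman and Opdam.

\begin{defn}\label{def}
$L$ is \emph{completely integrable} if there are pairwise commuting $W$-invariant differential operators $L=L_1,L_2,\dots,L_n$ whose principal symbols are independent of $x$ and generate $\C[\xi]^W$. The coefficients are only required to be holomorphic outside a proper analytic subset of some neighborhood of $0\in\fa_\C$.
\end{defn}

For the classical Weyl groups, the potentials of such systems were determined by Ochiai, Oshima and Sekiguchi \cite{OOS,OS,OO}; see \cite{Os} for a survey. These works do not cover the exceptional groups.

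The exceptional groups do behave differently. Oda and Shimeno \cite{OdS} proved that the elementary spherical functions for small $K$-types of simple Lie groups are Heckman--Opdam functions up to an elementary factor, with exactly one exception. It occurs for the simply-connected split group of type $G_2$. They observed that the classification explains their theorem in the classical types, and suggested that type $G_2$ might carry a new class of integrable systems. In this paper we determine all of them.

\begin{thm}\label{thm:G2}
Let $W$ be of type $G_2$. Then $L$ is completely integrable if and only if, up to an additive constant and the rotation by $\pi/6$, its potential belongs to one of the families \textup{(I)--(IV)} in \S\ref{ss:G2list}.
\end{thm}

In type $F_4$ nothing new occurs. The proof applies equally to $E_6$, $E_7$ and $E_8$, so we include them.

\begin{thm}\label{thm:F4}
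Let $W$ be of type $F_4$, $E_6$, $E_7$ or $E_8$. Then $L$ is completely integrable if and only if, up to an additive constant, $R$ is one of the Calogero--Moser potentials in \S\ref{ss:F4list}.
\end{thm}

The proof of Theorem \ref{thm:G2} has four steps. In \S\ref{sec:FE} we derive a functional equation and continue $R$ meromorphically to the plane. In \S\S\ref{sec:MC}--\ref{sec:CC} we find conditions along each polar line and determine all the configurations of poles satisfying them. In \S\ref{sec:entire} we show by Wiman--Valiron theory that the entire part of $R$ is at most quadratic. In \S\ref{sec:exist} we prove that every remaining potential has an integral of order six. Theorem \ref{thm:F4} is reduced to rank two in \S\ref{sec:higher}.

Family (I) is well known. The trigonometric member of (II) is the $AG_2$ system of Fairley and Feigin, whose integrability for all values of the parameter is due to Feigin and Vrabec \cite{FV}. The sporadic families (III) and (IV) appear to be new. Their closest relative known to us is the affine rational configuration $\widetilde G_2$ of Berest and Chalykh \cite[\S9]{BC}.

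Several of our tools have antecedents. The functional equation is an analogue of those in \cite{OS,OO}. The conditions in \S\ref{sec:MC} are forms of the locus conditions of \cite{CFV} and of Taniguchi's symmetry theorem \cite{Ta}. The use of operators preserving a space of quasi-invariants follows \cite{BC}. Lemma \ref{lem:mirror} uses the normal variational equation in the manner of Ziglin and Yoshida \cite{Yo}.

In \S\ref{sec:sph} we return to spherical functions. Among the systems with regular singularities at infinity, those which are not hypergeometric form one line, which contains the exceptional case of \cite{OdS}, and one isolated point.

\section{Detailed description of the main results}
For a discrete subgroup $\Lambda\subset\C$ of rank $0$, $1$ or $2$ put
\[
\wp_\Lambda(z)=z^{-2}+\sum_{\lambda\in\Lambda\setminus0}\bigl((z-\lambda)^{-2}-\lambda^{-2}\bigr).
\]
Thus $\wp_{\{0\}}=z^{-2}$ and $\wp_{\pi i\Z}=\sinh^{-2}z+\frac13$. All parameters below are complex.

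\subsection{The type $G_2$}\label{ss:G2list}
Put $\varphi_j=j\pi/6$, $n_j=(\cos\varphi_j,\sin\varphi_j)$ and $\ell_j(x)=n_j\cdot x$. The mirrors of $W$ are the lines $\ell_j=0$. The functions $x_1=\ell_0$, $x_2=\ell_4$, $x_3=\ell_8$ have sum zero, and the $x_i-x_j$ are the functions $\sqrt3\,\ell_k$ with odd $k$. The potentials in Theorem \ref{thm:G2} are
\begin{equation}\label{eq:R}
R=\sum_{i}v(x_i)+\sum_{i<j}u(x_i-x_j)+\omega|x|^2
\end{equation}
with the following data.

\smallskip\noindent
(I) \emph{Calogero--Moser type.} Here $S,T$ are discrete subgroups with $3S\subset T\subset S$, the constants $g,h$ are arbitrary, and
\[
v=g\,\wp_S,\qquad u=3h\,\wp_T .
\]
If $S=\{0\}$ then $\omega$ is arbitrary. Otherwise $\omega=0$.

\smallskip\noindent
(II) \emph{Type $AG_2$.} Here $\Lambda\subsetneq\Lambda'\subset\frac12\Lambda$ are discrete subgroups, $a$ is arbitrary, and
\[
v=9a\,\wp_\Lambda+2\wp_{\Lambda'},\qquad u=3a\,\wp_\Lambda,\qquad\omega=0 .
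\]

\noindent
(III) \emph{The sporadic periodic systems.} Here $\Lambda\ne\{0\}$, $\wp_\Lambda''(s)=0$, $\omega=0$, and
\begin{equation}\label{eq:spor}
v(z)=2\bigl(\wp_\Lambda(z)+\wp_\Lambda(z-s)+\wp_\Lambda(z+s)\bigr),\qquad u=-\tfrac23\wp_\Lambda .
\end{equation}

\noindent
(IV) \emph{The sporadic rational system.} Here $v,u$ are given by \eqref{eq:spor} with $\Lambda=\{0\}$ and $s\neq0$, and $\omega=9/(4s^4)$.

\subsection{The types $F_4$ and $E_n$}\label{ss:F4list}
The potentials in Theorem \ref{thm:F4} are
\[
R=\sum_{\alpha\in\varSigma^+}g_\alpha\,\wp_{\Lambda_\alpha}(\alpha\cdot x),
\]
where $g_\alpha$ and $\Lambda_\alpha$ depend only on the length of $\alpha$. In type $F_4$ we require $2\Lambda_{\rm short}\subset\Lambda_{\rm long}\subset\Lambda_{\rm short}$.

\section{The functional equation}\label{sec:FE}
Until the end of \S\ref{sec:exist}, $W$ is of type $G_2$, and $j$ runs over $-2,\dots,3$ in sums. The rotation by $\pi/6$ normalizes $W$. Hence any statement on the lines $\ell_0=s$ applies to all the lines $\ell_j=s$.

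\subsection{Weyl symbols}
We identify a differential operator with its Weyl symbol, $\xi$ standing for $-i\partial_x$. Put
\[
\D=2\xi\cdot\partial_x,\qquad \br RF_k=\sum_{|a|=k}\frac1{a!}\,\partial_x^aR\;\partial_\xi^aF .
\]
The symbol of $i[L,P]$ is $\D P-\br RP_1+\frac14\br RP_3-\frac1{16}\br RP_5+\cdots$. Transposition fixes $L$ and changes $\xi$ into $-\xi$, so we may replace $L_2$ by its symmetric part. Thus $L$ is completely integrable if and only if there is a $W$-invariant symbol $P=p+P_4+P_2+P_0$, with $P_d$ homogeneous of degree $d$ in $\xi$, such that
\begin{equation}\label{eq:sys}
\begin{aligned}
\D P_4&=F_5:=\br Rp_1,\\
\D P_2&=F_3:=\br R{P_4}_1-\tfrac14\br Rp_3,\\
\D P_0&=F_1:=\br R{P_2}_1-\tfrac14\br R{P_4}_3+\tfrac1{16}\br Rp_5 .
\end{aligned}
\end{equation}
Here $p(\xi)$ is an invariant sextic not proportional to $|\xi|^6$. Its choice does not matter, since we may scale $P$ and add a multiple of $L^3$.

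Write $(k_1,k_2)^\perp=(-k_2,k_1)$ and $J=x\wedge\xi$. For $F=\sum F_a(x)\xi^a$ put $[F]=\sum(\partial_x^\perp)^aF_a$. We use three classical facts on symbols $Y$ homogeneous of degree $d$ in $\xi$ (Saint-Venant's conditions, cf.\ \cite[Chapter 2]{Sh}). They hold for holomorphic germs and for formal power series.
\begin{itemize}
\item[(D1)] The equation $\D Y=F$ is solvable if and only if $[F]=0$.
\item[(D2)] The derivatives of order $d+1$ of the coefficients of $Y$ are constant linear combinations of the derivatives of order $d$ of those of $\D Y$.
\item[(D3)] The solutions of $\D Y=0$, called \emph{Killing tensors}, are the forms of degree $d$ in $\xi_1,\xi_2,J$.
\end{itemize}
The sextic $\Pi(k)=k\cdot(\nabla p)(k^\perp)$ is non-zero and skew-invariant. Hence it is a multiple of $\prod_j n_j^\perp\cdot k$.

\subsection{The shape of the potential}
From here to the end of \S\ref{sec:entire} we suppose that $L$ is completely integrable. Put $q_j=(n_j\cdot\nabla p)/(2n_j\cdot\xi)$, which is a polynomial.

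\begin{lem}\label{lem:shape}
There are even holomorphic functions $u_j$ on a punctured disc, depending only on the parity of $j$, such that
\[
R=\sum_j u_j(\ell_j),\qquad P_4=\sum_ju_j(\ell_j)\,q_j .
\]
\end{lem}
\begin{proof}
We have $\Pi(\partial)R=[F_5]=0$. Hence $\prod_{i\ne j}(n_i^\perp\cdot\partial)R$ is a function of $\ell_j$ alone, holomorphic on a punctured disc. Take for $u_j$ a suitable multiple of a fivefold primitive of it. Then $R-\sum u_j(\ell_j)$ is killed by the six operators $\prod_{i\neq j}(n_i^\perp\cdot\partial)$. These span the quintic forms in $\partial$, so the difference is a polynomial of degree $\le4$. Going around a generic point of $\ell_j=0$, we see that $u_j$ is single-valued. Now average over $W$. The polynomial becomes a polynomial in $|x|^2$ and can be absorbed in the $u_j$.

The difference $P_4-\sum u_jq_j$ is an invariant Killing tensor, hence a combination of $|\xi|^4$, $J^2|\xi|^2$ and $J^4$. Take $p=\operatorname{Re}(\xi_1+i\xi_2)^6$. Then $q_j=3(-1)^j|\xi|^4\cos5\psi/\cos\psi$, where $\psi$ is the angle between $\xi$ and $n_j$. Its mean on the unit circle is $3(-1)^j$. For $a=0,1,2$, adding $(-1)^jz^{2a}$ to $u_j(z)$ preserves $R$. It changes $\sum u_jq_j$ by an invariant Killing tensor of degree $2a$ in $x$, which is non-zero because its mean is non-zero. So the difference can be removed. The formula for $P_4$ persists when a multiple of $L^3$ is added to $P$.
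\end{proof}

We abbreviate $u_j(\ell_j)$ to $u_j$. Let $U_j$ be the odd primitive of $u_j$, and put $c_{ij}=\cos\varphi_{i-j}/\sin^2\varphi_{i-j}$.

\begin{prop}\label{prop:Q}
One has
\begin{equation}\label{eq:Q}
\Pi(\partial)\sum_{i<j}c_{ij}U_iU_j=0 .
\end{equation}
\end{prop}
\begin{proof}
We compute $[F_3]$. The terms containing a single $u_j$ are divisible by $n_j\cdot\xi$ and contribute nothing. The others are $u_i'u_j\,n_i\cdot\nabla q_j+u_iu_j'\,n_j\cdot\nabla q_i$. It suffices to evaluate their contribution for $u_i=e^{a\ell_i}$ and $u_j=e^{b\ell_j}$. This amounts to putting $\xi=k^\perp$, where $k=an_i+bn_j$. The second derivatives of $p$ cancel because $k\cdot\xi=0$. There remains $u_iu_j$ times
\[
-\frac{\cos\varphi_{i-j}}2\left(\frac{a\,n_j\cdot\nabla p}{(n_j\cdot\xi)^2}+\frac{b\,n_i\cdot\nabla p}{(n_i\cdot\xi)^2}\right)=-\frac{c_{ij}\Pi(k)}{2ab}.
\]
So the left-hand side of \eqref{eq:Q} is $-2[F_3]=0$.
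\end{proof}

\subsection{Meromorphic continuation}
Near a line $\ell_0=s$ we use the coordinates $t=\ell_0-s$ and $y=\ell_3$. Put
\[
\sigma_k=\sum_{j=\pm1,\pm2}(\cot\varphi_j)^k\,u_j,\qquad\text{so that}\quad\partial_t\sigma_k=\partial_y\sigma_{k+1}.
\]
Applying three of the operators $n_i^\perp\cdot\partial$ shows that
\begin{equation}\label{eq:deg}
\sigma_1\equiv0\ \Longrightarrow\ \text{all the $u_j$ are polynomials of degree}\le2 .
\end{equation}

\begin{prop}\label{prop:mero}
The $U_j$ extend meromorphically to $\C$, and $U_0\sigma_1$ is holomorphic at the generic points of every line $\ell_0=s$.
\end{prop}
\begin{proof}
By \eqref{eq:deg} we may assume $\sigma_1\not\equiv0$, and likewise after rotation. Write $\Pi(\partial)=\Pi_0(\partial)\partial_y$. The quintic $\Pi_0$ contains $\partial_t^5$. By \eqref{eq:Q}, $\Pi_0(\partial)(U_0\sigma_1)$ is a differential polynomial in the $u_j$ with $j\ne0$.

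Suppose these $u_j$ are holomorphic at a point of the line $\ell_0=s$, and $U_0$ is holomorphic at points $s'$ arbitrarily near $s$. Solve the Cauchy problem for $U_0\sigma_1$ from the line $\ell_0=s'$. The equation is linear, so the Cauchy--Kovalevskaya domain does not depend on the size of the data. Hence $U_0\sigma_1$ extends holomorphically to our point, and $U_0$ extends meromorphically to $s$.

This applies first to $s=0$. If $U_0$ and $U_1$ are meromorphic in $|z|<\rho$, it applies whenever $|s|\le\rho$, because $|\ell_j|<\rho$ for $j\neq0$ and small $y$. The same holds after rotation, so $\rho$ can always be increased.
\end{proof}

We call $\ell_j=s$ a \emph{polar line} if $s$ is a pole of $u_j$. By (D2), $P$ continues along every path avoiding the polar lines. At a generic point of a polar line its coefficients are polynomials in $\log t$ with meromorphic coefficients.

\section{Matching conditions}\label{sec:MC}
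\begin{prop}\label{prop:MC}
Let $\ell_0=s$ be a polar line.
\begin{enumerate}
\item The polar part of $u_0$ at $s$ is $g/t^2$. We call $g$ the \emph{coupling} of the line.
\item $\sigma_1=0$ on the line. In particular, the coefficient $c$ of $t$ in the Laurent expansion of $R$ is a constant.
\item If $g\ne2$, then $u_1=u_{-1}$ and $u_2=u_{-2}$ on the line.
\item If $\sigma_0$ is not constant on the line, then $c=0$.
\end{enumerate}
\end{prop}

The rest of this section is the proof. Let $u_0=gt^{-\kappa}+\cdots$ with $g\neq0$. By Proposition \ref{prop:mero}, $u_0$ has no residue and $\sigma_1=O(t^{\kappa-1})$. Since $\partial_t\sum_{j\ne0}u_j=\partial_y\sigma_1$, this gives (2).

\subsection{The order of the pole}
Let $(\zeta,\eta)$ be dual to $(t,y)$ and take $p=\eta^2(3\zeta^2-\eta^2)^2$. Lemma \ref{lem:shape} gives
\begin{equation}\label{eq:P4}
P_4=9u_3\,\zeta^4+9\sigma_{-1}\,\zeta^3\eta+O(\eta^2).
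\end{equation}
Put $\tilde H=-\partial_t^2+u_0$ and $B=9(-\partial_y^2+u_3)$. Write $L=\tilde H+M+w$, where $M=-\partial_y^2+u_3+\sigma_0|_{t=0}$ and $w=O(t)$. Then $[M,B]=0$ if and only if $\sigma_0$ is constant on the line. By \eqref{eq:P4}, $P'=P-\tilde H^2B$ has order $\le3$ in $\partial_t$, and
\begin{equation}\label{eq:P'}
[L,P']=-\tilde H^2[M,B]-[w,\tilde H^2B].
\end{equation}

Give $t$ the weight $1$, $\partial_t$ the weight $-\kappa/2$, and $y,\partial_y,\log t$ the weight $0$. The lowest part of $\tilde H$ is $H=-\partial_t^2+gt^{-\kappa}$. Commutation with $\tilde H$ lowers weights by at most $1+\kappa/2$, and commutation with $M+w$ does not lower them. The right-hand side of \eqref{eq:P'} begins with $-H^2[M,B]$, of weight $-2\kappa$. So if the lowest part of $P'$ has weight $<1-3\kappa/2$, it commutes with $H$ to leading order. Its leading coefficient in $\partial_t$ is then independent of $t$, and the bound on its weight forces its order in $\partial_t$ to be $3$.

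Suppose $\kappa\ge3$. Then the leading term of a commutator is the Poisson bracket. Put $f=gt^{-\kappa}$ and consider the equation
\[
2\zeta\,\partial_tX-f'\,\partial_\zeta X=(\zeta^2+f)^2\,C,\qquad X=\sum_{k\le3}X_k\zeta^k,
\]
with $C$ independent of $t$. The coefficients of $\zeta^0,\zeta^2,\zeta^4$ give in turn
\[
X_1=\frac{tf}\kappa\,C,\qquad X_3=\frac{4\kappa-2}{3\kappa^2}\,tC,\qquad(3\kappa-2)(\kappa-2)C=0 .
\]
So $C=0$ and $X_3=0$. We conclude first that $P'$ has weight $\ge1-3\kappa/2$, and then that $[M,B]=0$. Thus $\sigma_0$ is constant on the line. So is $\sigma_2$, because $\sigma_1=O(t^2)$. Hence $u_2+u_{-2}$ is constant on the line, that is, $u_0(z)+u_0(s-z)$ is constant. Then $u_0$ has a pole of order $\kappa$ at $0$ as well. The same conclusion for $s=0$ says that $u_0$ is constant, which is absurd. This proves (1).

\subsection{The odd terms}
Now $\kappa=2$. Absorbing a constant in $M$, we write
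\[
L=H+M+ct+r_2(y)t^2+r_3(y)t^3+\cdots .
\]
Let $P_{(m)}$ be the part of $P$ of weight $m$. By the above, $P$ begins with $P_{(-4)}=H^2B$, and $P_{(-3)}$ commutes with $H$. A non-zero operator of weight $m$ commuting with $H$ has order $-m$ in $\partial_t$. There is none for $m=\pm1$. For $m=-3$ one exists only if $f=g/t^2$ satisfies $f'''=6ff'$, that is, if $g=2$. With $\vartheta=t\partial_t$ it is then
\[
Q=t^{-3}(\vartheta+1)(\vartheta-1)(\vartheta-3).
\]
So $P_{(-3)}=QC$ for an operator $C$ in $y$, and $C=0$ if $g\ne2$. In the latter case $\sigma_{-1}=0$ on the line by \eqref{eq:P4}. Together with (2) this proves (3).

The parts of weight $-4$ and $-3$ of $[L,P]=0$ now give
\[
P_{(-2)}=-\tfrac12\vartheta H[M,B]+HB_1,\qquad
P_{(-1)}=c(tH+Ht)B+\tfrac1{12}[Q,t^2][M,C],
\]
where $B_1$ is an operator in $y$. The part of weight $-1$ is
\begin{equation}\label{eq:wt-1}
[H,P_{(1)}]+[M,P_{(-1)}]+c[t,P_{(-2)}]+[r_2t^2,QC]+[r_3t^3,H^2B]=0 .
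\end{equation}
Here $P_{(1)}$ contains no logarithm, since otherwise the coefficient of the highest power of $\log t$ would commute with $H$.

Write $H=t^{-2}e(\vartheta)$ with $e=g-\vartheta(\vartheta-1)$. For a polynomial $G$ we have
\[
[H,tG(\vartheta)]=t^{-1}\bigl(e(\vartheta+1)G(\vartheta)-e(\vartheta)G(\vartheta-2)\bigr),
\]
and the degree increases exactly by one. So there is a unique linear form $\tau$ on $t^{-1}\C[\vartheta]$ which kills these commutators and has $\tau(t^{-1})=1$. Taking $G=1,\vartheta$ we find $\tau(t^{-1}\vartheta)=0$ and $\tau(t^{-1}\vartheta^2)=g/2$. Hence
\[
\tau(tH)=\tau(Ht)=\tau([t,\vartheta H])=g/2 .
\]

We claim that $\tau$ kills the terms of \eqref{eq:wt-1} containing $C$ or $r_3$. If $g\ne2$, then $C=0$ and $r_3$ is constant by (3), so the claim is clear. If $g=2$, then $\tau(t^{-1}G(\vartheta))=\frac12(G(1)+G(-1))$. This vanishes on the operators preserving
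\begin{equation}\label{eq:cQ}
\cQ=\C t^{-1}+t\,\C[t],
\end{equation}
and $H,Q,t^2,t^3$ all preserve $\cQ$. Applying $\tau$ to \eqref{eq:wt-1} therefore gives $\frac34cg\,[M,B]=0$. This proves (4).

\section{Case-by-case analysis of the poles}\label{sec:CC}
\subsection{Crossing points}
Fix a point of $\C^2$. For $j\in\Z/6\Z$ let $w_j$ be the coupling of the line through it with normal $n_j$, and $w_j=0$ if this line is not polar. Comparing double poles in Proposition \ref{prop:MC} (2), we get
\begin{equation}\label{eq:bal}
9(w_{i+1}-w_{i-1})+(w_{i+2}-w_{i-2})=0\qquad\text{whenever }w_i\ne0 .
\end{equation}
We call the $i$-th line an \emph{axis} at the point if both differences vanish. By Proposition \ref{prop:MC} (3) this is so if $w_i\notin\{0,2\}$. The point is \emph{balanced} if every polar line through it is an axis.

\begin{lem}
At a point which is not balanced we have, up to a cyclic shift,
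\[
(w_0,\dots,w_5)=(2,\ a,\ 2,\ 0,\ 2+9a,\ 0),\qquad a\ne0 .
\]
\end{lem}
\begin{proof}
Let the $0$-th line be polar and not an axis, so that $w_0=2$. By \eqref{eq:bal}, one of $w_{\pm1},w_{\pm2}$ lies outside $\{0,2\}$. After a reflection it is $w_1$ or $w_4$. In either case $w_2=w_0$ and $w_3=w_5$. Then \eqref{eq:bal} for $i=0$ reads $w_4-2=9(w_1-w_3)\ne0$. If $w_3\ne0$, it reads $w_1-w_3=9(w_4-2)$ for $i=3$, a contradiction.
\end{proof}

We call such a point a \emph{kite}. It is \emph{short} if the lines numbered $0$ and $2$ in the lemma have the form $x_i=\text{const}$, and \emph{long} otherwise.

\subsection{Configurations}
Let $g(s)$ and $h(z)$ be the couplings of the lines $x_1=s$ and $x_1-x_2=z$. These are even functions with discrete supports $S$ and $T$. If $x_1=s$ is an axis at all its points, then $s$ is a period of $g$ and $3s$ is a period of $h$. If $x_1-x_2=z$ is an axis at all its points, then $z$ is a period of both. In particular, a value of $g$ outside $\{0,2\}$ is taken only at periods and equals $g(0)$. The same holds for $h$.

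For $(s,z)\in S\times T$, the intersection of the two lines is of one of three kinds:
\begin{align*}
\text{balanced:}\quad&g(s)=g(s-z)=g(2s-z),\quad h(z)=h(3s-z)=h(3s-2z);\\
\text{short kite:}\quad&g(s)=g(s-z)=2,\quad g(2s-z)=2+9h(z),\\
&h(3s-z)=h(3s-2z)=0;\\
\text{long kite:}\quad&h(z)=h(3s-z)=2,\quad h(3s-2z)=2+9g(s),\\
&g(s-z)=g(2s-z)=0 .
\end{align*}

\begin{lem}
Short and long kites do not both occur.
\end{lem}
\begin{proof}
Suppose they do. Assume first that some pair with $g(s)=h(z)=2$ is a kite. After rotation it is short. Then $g(2s-z)=20$, so $g(0)=20$ and $g(2s)=g(z)$. A long kite now forces $h(0)\in\{20,182\}$. The pair $(s,0)$ is balanced, because $h(0)\ne2$ and $2+9h(0)$ is not a value of $g$. Hence $g(2s)=2$. But $(0,z)$ is not a short kite, so $g(z)\in\{20,0\}$. This is a contradiction.

Thus all pairs with $g(s)=h(z)=2$ are balanced. Let $(s,z)$ be a short kite. Then $h(z)\neq2$, so $z$ is a period and $g(2s)=2+9h(z)\ne2$. A long kite provides $z'$ with $h(z')=2$. The balanced pairs $(s,z')$ and $(2s-z',-z')$ give $g(2s)=2$, again a contradiction.
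\end{proof}

\begin{prop}\label{prop:poles}
After a rotation, the couplings are those of \textup{(I)}, of \textup{(II)}, or of \eqref{eq:spor} for some discrete subgroup $\Lambda$ and some $s$ with $2s,3s\notin\Lambda$.
\end{prop}
\begin{proof}
Suppose there is no kite. Then $S$ consists of periods of $g$, so it is empty or a group on which $g$ is constant. The same holds for $T$. If neither is empty, then $3S\subset T\subset S$. This is (I).

Otherwise we may assume that all kites are short. Then each polar line $x_1-x_2=z$ is an axis everywhere. So $T$ is a group $\Lambda$ of periods of $g$, and $h$ is a constant $a\ne0$ on it. Put $b=2+9a\ne2$ and regard $S$ as a subset of $\C/\Lambda$. We have two rules.
\begin{itemize}
\item[(a)] If $s\in S$ and $3s\neq0$, then $g(s)=2$ and $g(2s)=b$. Indeed $(s,0)$ is not balanced. As there is a kite, such an $s$ exists, and we fix one.
\item[(b)] If $s',s''\in S$ and $s',s'',-s'-s''$ are distinct, then $g$ has the same value at these three elements. Indeed the point with these coordinates $x_i$ lies on no polar line $x_i-x_j=z$, so it is balanced.
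\end{itemize}
By (b) and $S=-S$, the sum of two distinct elements of $S$ always lies in $S$.

If $2S=\{0\}$, then $S\cup\{0\}$ is a group, and (a) gives (II). Otherwise take $s'\in S$ with $2s'\ne0$. For every such $s'$, rule (b) applied to $s',-s'$ gives $g(s')=g(0)$. Suppose $b\ne0$. Then $g(0)=b$, whence $2s=0$, and $3s'=0$ by (a). So $s,s',-s-s'$ are distinct, and (b) gives $b=2$, which is false.

Hence $b=0$ and $a=-2/9$. Since $0\in S$, rule (a) shows that $S$ has no element of order two. In particular $2s\ne0$ and $g(0)=2$. If $s''\in S\setminus\{0,\pm s\}$, then $s\pm s''$ are distinct elements of $S$. Their sum $2s$ lies in $S$, contrary to $b=0$. So $S=\{0,\pm s\}$.
\end{proof}

We record the constant $c$ of Proposition \ref{prop:MC} for these models. For the first two sums in \eqref{eq:R} we have, on the line $x_1=s$ and with $z=\sqrt3y/2$,
\[
\sqrt3\,\sigma_1=v(z+\tfrac s2)-v(z-\tfrac s2)+3u(z+\tfrac{3s}2)-3u(z-\tfrac{3s}2).
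\]
This vanishes for (II) with $s\in\Lambda'$, and for \eqref{eq:spor}. So $c=0$ in the first case. In the second case the potential \eqref{eq:R} has
\begin{equation}\label{eq:c}
\frac c2=\wp_\Lambda'(s)+\wp_\Lambda'(2s)+\omega s=\frac{\wp_\Lambda''(s)}{\wp_\Lambda'(s)}\bigl(\wp_\Lambda(s)-\wp_\Lambda(2s)\bigr)+\omega s,
\end{equation}
by the duplication formula.

\section{The entire part of the potential}\label{sec:entire}
By Proposition \ref{prop:poles} we can write $u_j=m_j+f_j$. Here $m_j$ is the combination of $\wp$-functions given by the model, and $f_j$ is even and entire. We bound $f_j$ by passing to a classical limit.

\subsection{Some non-integrable classical systems}
Call an entire function $V$ \emph{classically integrable} if \eqref{eq:sys}, with $R=V$ and without the brackets $\br{\ }{\ }_3$ and $\br{\ }{\ }_5$, has an entire solution. No invariance is required. By (D2) a formal solution at one point suffices.

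\begin{lem}\label{lem:mirror}
Let $V=\alpha(t)+\beta(t)y^2+\cdots$ be classically integrable and even in $y$, where $t=\ell_0$ and $y=\ell_3$. Put
\[
\cM=-4\alpha\,\partial_t^3-6\alpha'\partial_t^2+(16\beta-2\alpha'')\partial_t+8\beta' .
\]
Then there are functions $A_1(t),A_2(t)$ with $4A_1'''=-\cM1$, $4A_2'''=-\cM A_1$ and $\cM A_2=0$.
\end{lem}
\begin{proof}
Take $p=\frac19\eta^2(3\zeta^2-\eta^2)^2$ and make $P$ even in $(y,\eta)$. On $y=\eta=0$, the integral $P$ is a polynomial of degree $\le2$ in $E=\zeta^2+\alpha$. Subtract the same polynomial in $|\xi|^2+V$. Then $P$ begins with a quadratic form $A\eta^2+By\eta+Cy^2$, where $A=E^2+A_1(t)E+A_2(t)$. This form is conserved by the linearized flow $\dot t=2\zeta$, $\dot\zeta=-\alpha'$, $\dot y=2\eta$, $\dot\eta=-2\beta y$. Eliminating $B$ and $C$ gives $\dddot A+16\beta\dot A+8\dot\beta A=0$. This is $4E\,\partial_t^3A+\cM A=0$, and we compare the powers of $E$.
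\end{proof}

\begin{lem}\label{lem:nonint}
\textup{(1)} $V=e^{\ell_1}+e^{\ell_{-1}}$ is not classically integrable. Moreover, a quadratic Killing tensor $K$ with $[\br VK_1]=0$ is a multiple of $|\xi|^2$.

\textup{(2)} Let $d\ge4$ be even. If $V=a\sum_{j\ \rm even}\ell_j^d+b\sum_{j\ \rm odd}\ell_j^d$ is classically integrable, then $V=0$. If $d\geq6$, then even $a=b=0$.
\end{lem}
\begin{proof}
(1) Here $\alpha=2e^{\lambda t}$ and $\beta=\frac14e^{\lambda t}$ with $\lambda=\sqrt3/2$. So
\[
\cM e^{k\lambda t}=\lambda(2k+1)\bigl(2-3k(k+1)\bigr)e^{(k+1)\lambda t}.
\]
The coefficient is non-zero for $k=0,1,2$. Hence $\cM A_2$ contains $e^{3\lambda t}$, whatever the constants of integration are.

The equation for $K$ must hold for each exponential separately. In an orthonormal frame beginning with $n_{\pm1}$ it reads $K^{12}+\partial_1K^{12}=\partial_2K^{11}$. So the part of $K$ of highest degree in $x$ is diagonal in both frames, and hence scalar. A scalar Killing tensor is constant.

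(2) Write $\alpha=\alpha_0t^d$ and $\beta=\binom d2\beta_0t^{d-2}$. Then
\[
\cM t^k=2(2k+d-2)\bigl(2d(d-1)\beta_0-k(k+d-2)\alpha_0\bigr)t^{k+d-3}.
\]
The coefficient of $t^{3d-3}$ in $\cM A_2$ shows that this vanishes for one of $k=0,d,2d$. So $\beta_0=\gamma\alpha_0$ with $\gamma\in\{0,1,\frac{3d-2}{d-1}\}$. If $d=4$, then $V$ is a multiple of $|x|^4$ and $\beta_0=\alpha_0/3$. Hence $V=0$.

Let $d\ge6$. We have $2^d\alpha_0=(2^d+2)a+2\cdot3^{d/2}b$ and $2^d\beta_0=6a+\frac23\,3^{d/2}b$. Therefore
\[
a=-\rho(\gamma)\,b,\qquad\rho(\gamma)=\frac{3^{d/2}(2\gamma-\frac23)}{\gamma(2^d+2)-6}.
\]
By rotation, $b=-\rho(\gamma')a$ for some $\gamma'$ in the same set. Now $\rho(0)=3^{d/2}/9>1$. For $\gamma\ge1$ we have $\frac43(\frac{\sqrt3}2)^d<\rho(\gamma)<2(\frac{\sqrt3}2)^d<1$, and so $\rho(0)\rho(\gamma)>\frac4{27}(\frac32)^d>1$. Thus $\rho(\gamma)\rho(\gamma')\ne1$ in all cases, and $a=b=0$.
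\end{proof}

For $\mu,N\in\C^\times$ consider the rescaling
\begin{equation}\label{eq:scale}
\tilde u_j(z)=N^{-1}u_j(z/\mu),\qquad\tilde P_{6-2k}(x,\xi)=N^{-k}P_{6-2k}(x/\mu,\xi).
\end{equation}
It preserves \eqref{eq:Q}. In \eqref{eq:sys} it multiplies $\br{\ }{\ }_3$ by $\mu^2/N$, and $\br{\ }{\ }_5$ by $(\mu^2/N)^2$.

\subsection{Exclusion of transcendental terms}
We use the Wiman--Valiron theorem in the following form \cite{Ha}. Let $f$ be a transcendental entire function with maximum modulus $M(r)$ and central index $\nu=\nu(r)$. Let $|z|=r$ and $|f(z)|=M(r)$. As $r\to\infty$ outside a set of finite logarithmic measure, $\nu\to\infty$, $\nu\le(\log M(r))^2$, and
\begin{equation}\label{eq:WV}
\frac{f(z+wz/\nu)}{f(z)}\to e^w,\qquad\frac{M(r+\lambda r/\nu)}{M(r)}\to e^\lambda,
\end{equation}
locally uniformly in $w\in\C$ and $\lambda\in\mathbb R$.

\begin{prop}
The $f_j$ are polynomials.
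\end{prop}
\begin{proof}
Suppose not. After rotation, $f_1$ is transcendental, and there is a sequence $r\to\infty$ along which \eqref{eq:WV} holds for $f_1$ and $\max_{|z|=r}|f_0|\le M(r)$. Rescale with $\mu=\nu/z$ and $N=f_1(z)$. The numbers $r$, $\nu$ and $|\mu|^{\pm1}$ are all $|N|^{o(1)}$. In particular $\mu^2/N\to0$.

Fix a large constant $A$. Consider the segment $\nu n_1+\lambda n_{-2}$, where $\lambda$ increases from $0$ until $\ell_{-1}=\nu-A$. On it $\ell_1=\nu$, while $\ell_{-1}$ increases from $\nu/2$ and $\ell_0$ increases from $\sqrt3\nu/2$. The other three $|\ell_j|$ are at most $\sqrt3\nu/2$. Only $O(r^2)$ polar lines pass near the segment. We translate it by an imaginary vector of length at most $1/\nu$, so that its distance from them is at least a constant times $1/(\nu r^2)$. Then the rescaled $m_j$ and each of their derivatives tend to $0$ on it.

By \eqref{eq:WV} and Cauchy's inequalities we have, for each $k$ and uniformly on the segment,
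\begin{equation}\label{eq:est}
\tilde u_1^{(k)}=1+o(1),\qquad\tilde u_{-1}^{(k)}=e^{\ell_{-1}-\nu}+o(1),\qquad\tilde u_j^{(k)}=o(1)\quad(j=\pm2,3).
\end{equation}
For the second estimate we use the monotonicity of $M$ where $\nu-\ell_{-1}$ is large. For the third we use that $f_0$ and $f_1$ are $o(N)$ on $|z|\le0.9r$. For the same reason $\tilde u_0^{(k)}=o(1)$ at the initial point.

Let $\Pi_{ij}(a,b)=\Pi(an_i+bn_j)/(ab)$, a quartic form. Equation \eqref{eq:Q} reads
\[
\sum_{i<j}c_{ij}\,\Pi_{ij}(\partial_{\ell_i},\partial_{\ell_j})\,\tilde u_i\tilde u_j=0 .
\]
We regard it as a linear differential equation of order four for $\tilde u_0$ along the segment. Since $n_1+n_{-1}=\sqrt3n_0$, we have $\Pi_{-1,1}(1,1)=0$. So the inhomogeneous term is $o(1)$ by \eqref{eq:est}. The coefficients are those of $c_{01}\Pi_{01}(\partial_{\ell_0},1)$, up to $O(e^{-A})+o(1)$. No $n_j$ lies between $n_0$ and $n_1$, so the four roots of $\Pi_{01}(a,1)$ are negative. For large $A$ the equation is therefore uniformly exponentially stable as $\ell_0$ increases. Hence $\tilde u_0^{(k)}=o(1)$ on the whole segment for $k\le4$. Differentiating the equation gives this for all $k$.

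Take the endpoint as the origin. The Taylor series of the rescaled potential then tends coefficientwise to $V=e^{\ell_1}+e^{-A}e^{\ell_{-1}}$. This is a translate of the function in Lemma \ref{lem:nonint} (1). By Lemma \ref{lem:shape} the series $\tilde P_4$ converges, and so does $\D\tilde P_2$. Hence $\tilde P_2=Y+K$, where $Y$ converges and $K$ is a Killing tensor. We may take $K$ in a fixed complement of $\C|\xi|^2$, because $|\xi|^2$ does not contribute to $[F_1]$.

If $K$ is unbounded, a limit point $K_\infty$ of $K/\|K\|$ satisfies $[\br V{K_\infty}_1]=0$. If $K$ is bounded, a limit point of $\tilde P_2$ shows by (D1) that $V$ is classically integrable. Both alternatives contradict Lemma \ref{lem:nonint} (1).
\end{proof}

\subsection{Polynomial terms}
We now finish the proof of the ``only if'' part of Theorem \ref{thm:G2}.

Suppose first that there are finitely many polar lines, and let $d=\max\deg f_j$. Assume $d\ge4$. Along a generic ray $\lambda x^0$, (D2) and integration show that the $k$-th derivatives of $P_2$ are $O(\lambda^{2d-k})$. Rescale with $\mu=1/\lambda$ and $N=\lambda^d$, and take a limit of the Taylor series at $x^0$. We find that the part of degree $d$ of $\sum f_j(\ell_j)$ is classically integrable. By Lemma \ref{lem:nonint} (2), $d=4$ and this part is zero. So in all cases $\sum f_j(\ell_j)=\omega|x|^2+\text{const}$.

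Suppose next that there are infinitely many polar lines. Let $w_0,w_1$ be the couplings at the origin, which are not both zero. After rotation we may assume $w_0\ne0$ and $w_0+3w_1\ne0$. There are infinitely many $s$ such that the translation by $sn_0$ preserves every $m_j(\ell_j)$. The lines $\ell_0=s$ are then polar, and the $m_j$ contribute nothing to $\sigma_1$ on them. By Proposition \ref{prop:MC} (2), the polynomial contribution of the $f_j$ vanishes on all these lines, and hence identically. By \eqref{eq:deg} applied to the $f_j$, again $\sum f_j(\ell_j)=\omega|x|^2+\text{const}$. On these lines $c=2\omega s$, and $\sigma_0$ has the pole $\frac83(w_0+3w_1)y^{-2}$. So $\omega=0$ by Proposition \ref{prop:MC} (4).

It remains to consider the model \eqref{eq:spor} with $2s,3s\notin\Lambda$. On the line $x_1=s$, the function $\sigma_0$ has a pole at $(x_1,x_2,x_3)=(s,-s,0)$. So \eqref{eq:c} vanishes. If $\Lambda\ne\{0\}$, this means $\wp_\Lambda''(s)=0$, which is (III). If $\Lambda=\{0\}$, it means $\omega=9/(4s^4)$, which is (IV).

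\section{Existence of the integrals}\label{sec:exist}
Let $R$ belong to (I)--(IV). Write $R=\sum u_j$, absorbing $\omega|x|^2$ in $v$, and put $P_4=\sum u_jq_j$. This solves the first equation of \eqref{eq:sys}. Let $\Gamma$ be the group of translations with $x_i\in S$ and $x_i-x_j\in T$ in case (I), and with $x_i\in\Lambda$ in the other cases. Then $R$ and $P_4$ are invariant under $\Gamma\rtimes W$. By the end of \S\ref{sec:CC}, every polar line is equivalent under this group to a line of one of two kinds:
\begin{itemize}
\item[(M)] a mirror of $W$;
\item[(N)] a line $x_1=s\neq0$ with coupling $2$ and $c=0$.
\end{itemize}

\subsection{Local solvability}
Fix such a line, with coordinates $t,y$ and with $H=-\partial_t^2+g/t^2$. Call a monomial $t^a\zeta^b$ with $a,b\ge0$ \emph{admissible} if $a+b$ is even in case (M), and if $a+b\ne1$ in case (N).

Let $\cA_0\subset\C[t^{\pm1},\partial_t]$ be the algebra generated by $t^2,\vartheta,H$ in case (M). In case (N) let it be the algebra of all operators preserving the space $\cQ$ of \eqref{eq:cQ}. In both cases $\cA_0$ has a basis of homogeneous operators $A_{ab}$ whose principal symbols are the admissible monomials. Indeed, in case (M) its homogeneous parts are $t^{2k}\C[\vartheta]$ and $\C[\vartheta]H^k$ with $k\ge0$. In case (N), $t^mG(\vartheta)\in\cA_0$ if and only if $G(k)=0$ whenever $t^k\in\cQ$ and $t^{k+m}\notin\cQ$. The number of such $k$ is $|m|$ for $m\le-2$, is $2$ for $m=-1$, is $1$ for $m=1$, and is $0$ otherwise.

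The algebra $\cA_0$ is stable under transposition. In case (N) this holds because $\cQ$ is its own annihilator for the residue pairing. So we may assume ${}^tA_{ab}=(-1)^bA_{ab}$.

Let $\cA$ be the algebra of formal sums $\sum A_{ab}B_{ab}$ of bounded order. Here the $B_{ab}$ are differential operators in $y$, holomorphic away from the crossing points. Then $L\in\cA$, and the principal symbol of an element of $\cA$ contains only admissible monomials. Conversely, for such a symbol define $\Op$ by sending $f(y,\eta)t^a\zeta^b$ to the product of $A_{ab}$ and the operator with Weyl symbol $f$. The map $\Op$ commutes with the substitutions $y\mapsto\pm y+\text{const}$. It sends symbols of even degree to symmetric operators.

For a symbol $Y$ regular along the line, let $Y^\flat$ be the sum of its non-admissible terms. Since $\D$ preserves the total degree in $(t,\zeta)$, we have $(\D Y)^\flat=\D(Y^\flat)$.

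\begin{lem}\label{lem:loc}
Let $d\in\{4,2,0\}$. Suppose the terms of $P$ of degree $>d$ solve their equations in \eqref{eq:sys} and agree with those of a symmetric operator $\hat P\in\cA$.
\begin{enumerate}
\item $[F_{d+1}]$ has no pole along the line.
\item If $P_d$ is a local, possibly multivalued, solution of $\D P_d=F_{d+1}$, then $Y=P_d-\hat P_d$ has neither poles nor logarithms along the line, and $Y^\flat$ is a Killing tensor.
\item If $Y^\flat=0$, then $\hat P+\Op(Y)$ agrees with $P$ in the degrees $\ge d$.
\end{enumerate}
\end{lem}
\begin{proof}
The operator $i[L,\hat P]\in\cA$ has order $\le d+1$, and its symbol of that degree is $\D\hat P_d-F_{d+1}$. So this symbol is regular and admissible. Applying $[\ \cdot\ ]$ gives (1). The symbol equals $-\D Y$, so (2) follows from (D2). Assertion (3) is clear.
\end{proof}

We start with $\hat P=\Op(p)$. Let $d\in\{4,2\}$, and suppose that $P_d$ and the preceding terms are invariant under $\Gamma\rtimes W$. We show how to obtain $Y^\flat=0$.

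In case (M), $Y$ is even in $(t,\zeta)$, so $Y^\flat=0$. In case (N), the equation $\D Y^\flat=0$ gives
\[
Y^\flat=\eta^{d-1}\bigl(b_0\zeta+b_1(y\zeta-t\eta)\bigr),\qquad b_0,b_1\in\C .
\]
The reflection $y\mapsto-y$ belongs to $W$, so $b_0=0$. If $\Gamma\ne0$, it contains a non-zero translation along the line, so $b_1=0$. If $\Gamma=0$ we are in family (IV), where the lines of kind (N) form a single orbit. Since $(J^2|\xi|^{d-2})^\flat=-2s\,\eta^{d-1}(y\zeta-t\eta)$, we obtain $b_1=0$ by adding to $P_d$ a multiple of the invariant Killing tensor $J^2|\xi|^{d-2}$.

\subsection{Global solvability}
By Lemma \ref{lem:loc} and Hartogs' theorem, $[F_3]$ is entire. It is skew-invariant under $W$. We claim that it is zero. If $\Gamma$ is cocompact, it is constant and hence zero. Otherwise take a generic complex line through $0$. The polar lines meet it in finitely many points or arithmetic progressions. So it contains a ray and arbitrarily large circles about $0$ which stay at a fixed distance from all polar lines. On these $[F_3]$ is bounded. Hence it is again constant, and so zero.

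By (D1), $P_2$ exists locally off the polar lines, and its monodromy adds Killing tensors. By Lemma \ref{lem:loc} (2) the monodromy around each polar line is trivial. So $P_2$ is single-valued, and by averaging we make it $W$-invariant.

If $\Gamma\ne0$, we can make $P_2$ periodic as well. The Killing tensors $K_\gamma=P_2(x+\gamma,\xi)-P_2(x,\xi)$ satisfy
\[
K_{\gamma+\gamma'}(x,\xi)=K_\gamma(x+\gamma',\xi)+K_{\gamma'}(x,\xi),\qquad K_{-\gamma}(x,\xi)=K_\gamma(-x,-\xi).
\]
The coefficient of $J^2$ in $K_\gamma$ is additive and even in $\gamma$, hence zero. Let $J\phi_\gamma(\xi)$ be the part linear in $J$. By symmetry in $\gamma,\gamma'$ we have $(\gamma'\wedge\xi)\phi_\gamma=(\gamma\wedge\xi)\phi_{\gamma'}$. As $\Gamma$ spans $\C^2$, it follows that $\phi_\gamma=2b\,\gamma\wedge\xi$ for a constant $b$. Subtract $bJ^2$ from $P_2$. Then $K_\gamma$ is independent of $x$, additive and even in $\gamma$, and so it vanishes.

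Now Lemma \ref{lem:loc} shows that $[F_1]$ is entire. It is skew-invariant, and it is constant if $\Gamma$ is cocompact. Otherwise, on the rays and circles used above, the third derivatives of $P_2$ grow at most linearly by (D2). Integrating along them, we see that $P_2$, its derivatives of order $\le2$, and $[F_1]$ grow at most like the fourth power of the radius. So $[F_1]$ is a polynomial of degree $\le4$. A non-zero skew-invariant polynomial has degree $\ge6$, hence $[F_1]=0$. As before, $P_0$ exists, is single-valued, and can be made $W$-invariant. Theorem \ref{thm:G2} is proved.

\section{Reduction to rank two}\label{sec:higher}
Let $W$ be of type $F_4$, $E_6$, $E_7$ or $E_8$, and let $L$ be completely integrable. Each homogeneous invariant $p$ is a polynomial in the symbols of the $L_i$. Let $p+p^{(1)}+p^{(2)}+\cdots$ be the Weyl symbol of the same polynomial in the $L_i$, with $p^{(k)}$ of degree $\deg p-k$. We extend $p\mapsto p^{(k)}$ linearly to $\C[\xi]^W$.

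\begin{lem}
After changing the generators $L_i$ and adding a constant to $R$, we have
\[
p^{(1)}=0,\qquad p^{(2)}=\sum_{\alpha\in\varSigma^+}u_\alpha(\alpha\cdot x)\,\frac{\alpha\cdot\nabla p}{2\,\alpha\cdot\xi}.
\]
Here the $u_\alpha$ are even, holomorphic on a punctured disc, and depend only on the length of $\alpha$. In particular $R=\sum u_\alpha(\alpha\cdot x)$.
\end{lem}
\begin{proof}
Take first $k=1$, and then $k=2$ once $p^{(1)}=0$ is known. The map $p\mapsto p^{(k)}$ is a derivation. So $p^{(k)}=X\cdot\nabla p$ for a $W$-equivariant vector $X(x,\xi)$, rational and homogeneous of degree $1-k$ in $\xi$. Commutativity says that the tensor $\partial_xX$ is symmetric.

The Jacobian of the basic invariants is proportional to $\prod\alpha\cdot\xi$. Hence $X$ has at most simple poles along the mirrors, with residues $f_\alpha\alpha$. By symmetry, $f_\alpha$ depends on $x$ only through $z=\alpha\cdot x$. By equivariance it is even in $z$.

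At most four mirrors contain a given subspace of codimension two, so the corresponding tensors $\alpha^{\otimes3}$ are linearly independent. The residues of $\partial_x^2X$ are $(\partial_z^2f_\alpha)\alpha^{\otimes3}$. Applying a linear form which kills all but one of these tensors, we see that $\partial_z^2f_\alpha$ has no pole in $\xi\in\alpha^\perp$. So it is a polynomial of degree $2-k$ in $\xi$. If $k=1$ it vanishes, because it is invariant under the reflections in the roots orthogonal to $\alpha$, and these roots span $\alpha^\perp$.

Thus $f_\alpha=f_\alpha^0(\xi)+\frac12u_\alpha(z)$, where $u_\alpha$ has no constant Laurent term and is zero if $k=1$. The $x$-derivatives of $X_0=X-\sum u_\alpha\alpha/(2\alpha\cdot\xi)$ have no poles in $\xi$. If $k=2$ they vanish by homogeneity. If $k=1$ they are independent of $\xi$, and they vanish because $\xi\cdot X=0$. So $X_0\cdot\nabla p$ is a constant invariant symbol. We subtract the corresponding operator from each generator.
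\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:F4}]
Let $\varSigma'$ be the intersection of $\varSigma$ with a plane, of type $A_2$ or $B_2$. Let $\xi'$ be the projection of $\xi$ to that plane, and let $\xi^0$ be a generic point of its orthogonal complement. Let $q'(\xi')$ be a basic invariant of $\varSigma'$ of degree $d=3$ or $4$. By interpolation and averaging, there are $p,q\in\C[\xi]^W$ which agree to high order at $\xi^0$ with $|\xi'|^2$ and $q'$. Put
\[
R'=\sum_{\alpha\in\varSigma'^+}u_\alpha,\qquad Q'=\sum_{\alpha\in\varSigma'^+}u_\alpha\frac{\alpha\cdot\nabla q'}{2\alpha\cdot\xi}.
\]
Since $p^{(1)}=q^{(1)}=0$, commutativity implies the bilinear identity
\[
\{p,q^{(4)}\}+\{p^{(4)},q\}+\{p^{(2)},q^{(2)}\}+\tfrac14\br{p^{(2)}}q_3-\tfrac14\br{q^{(2)}}p_3=0 .
\]
Its Taylor part of degree $d-3$ at $\xi^0$ says that $\br{R'}{Q'}_1-\frac14\br{R'}{q'}_3$ equals $0$ if $d=3$, and equals $2\xi'\cdot\partial_xq^{(4)}(x,\xi^0)$ if $d=4$.

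For $A_2$ this is the classical equation
\[
\det\bigl(1,\ u_\alpha(z_i),\ u_\alpha'(z_i)\bigr)_{i=1,2,3}=0\qquad(z_1+z_2+z_3=0).
\]
Its even solutions on a punctured disc are $g\,\wp_\Lambda+\text{const}$, with $\Lambda$ of rank $\le2$; see \cite{OS}. Every root lies in a subsystem $\varSigma'$ of type $A_2$. So $u_\alpha=g_\alpha\wp_{\Lambda_\alpha}+\text{const}$.

In type $F_4$ we must relate the two groups, and we may assume that both $g_\alpha$ are non-zero. For $B_2$, the proof of Proposition \ref{prop:Q} gives \eqref{eq:Q} with $\varphi_j=j\pi/4$ and a quartic $\Pi$. Its highest pole along a polar line shows that $u_1=u_{-1}$ there. Take the roots $e_1,e_2,e_1\pm e_2$. On the lines $e_1\cdot x\in\Lambda_{\rm short}$ this gives $2\Lambda_{\rm short}\subset\Lambda_{\rm long}$. On the lines $(e_1-e_2)\cdot x\in\Lambda_{\rm long}$ it gives $\Lambda_{\rm long}\subset\Lambda_{\rm short}$.

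The converse is known. For groups $\Lambda_\alpha$ of rank $0$ or $1$ we have the rational and the hypergeometric systems of $\varSigma$ or of its dual \cite{He1,He2}. For rank $2$ we use \cite[Theorem 3.1]{EFMV}. It attaches commuting invariant operators, with the basic invariants as symbols, to a $W$-stable cocompact lattice $\Gamma\subset\fa_\C$ and invariant parameters on the reflection hypertori of $\fa_\C/\Gamma$. With parameters $C_\alpha$ only on the hypertori through $0$, the potential is $\sum C_\alpha(C_\alpha+1)|\alpha|^2\wp_{\alpha\cdot\Gamma}(\alpha\cdot x)$ up to a constant. We take $\Gamma=\sum_\alpha\Lambda_\alpha\alpha^\vee$, for which $\alpha\cdot\Gamma=\Lambda_\alpha$.
\end{proof}

\section{Spherical functions}\label{sec:sph}
The systems arising from spherical functions have regular singularities at infinity. In particular, far out in a Weyl chamber, $R$ is a convergent power series in the functions $e^{-c_i\alpha_i\cdot x}$, where the $\alpha_i$ are the simple roots and $c_i>0$. We call such a potential \emph{regular at infinity}.

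\begin{cor}\label{cor}
Let $W$ be exceptional, and let $L$ be completely integrable with $R$ regular at infinity. Then, up to an additive constant, either $L$ is the Schr\"odinger form of a Heckman--Opdam operator, or $W$ is of type $G_2$ and, after a dilation and a rotation, $R$ is given by \eqref{eq:R} with $\omega=0$ and one of
\begin{align}
u&=\frac{3a}{\sinh^2z},&v&=\frac{9a}{\sinh^2z}+\frac8{\sinh^22z}\qquad(a\in\C),\label{eq:AG}\\
u&=-\frac2{3\sinh^2z},&v&=\frac2{\sinh^2z}-\frac{8(1+2\cosh2z)}{(2+\cosh2z)^2}.\label{eq:new}
\end{align}
All these operators are completely integrable.
\end{cor}
\begin{proof}
A non-constant potential in our lists is regular at infinity only if its groups of periods have rank one and are purely imaginary. Family (I) and \S\ref{ss:F4list} then give the Heckman--Opdam operators of $\varSigma$ or of its dual, suitably scaled. With $\Lambda=\pi i\Z$, family (II) is \eqref{eq:AG}. In family (III), $\wp_\Lambda''(s)=0$ means $\cosh2s=-2$, and \eqref{eq:spor} becomes \eqref{eq:new}.
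\end{proof}

Finally, consider the exceptional small $K$-type $\pi_2$ of \cite{OdS}. By the radial part formula given there, its potential is
\[
R=\sum_{\alpha\in\varSigma^+}\frac{|\alpha|^2}4\left(\frac{\kappa_\alpha}{\sinh^2(\alpha\cdot x/2)}-\frac{1+4\kappa_\alpha}{\sinh^2(\alpha\cdot x)}\right),\qquad\kappa_{\rm short}=-\frac94,\quad\kappa_{\rm long}=-\frac14 .
\]
After a dilation this is \eqref{eq:AG} with $a=-\frac14$. So the class of systems anticipated in \cite{OdS} consists of the $AG_2$ line through this example and the single further system \eqref{eq:new}.

\begin{thebibliography}{EFMV}
\bibitem[BC]{BC} Yu.~Berest and O.~Chalykh, \emph{Deformed Calogero--Moser operators and ideals of rational Cherednik algebras}, arXiv:2002.08691.
\bibitem[CFV]{CFV} O.~Chalykh, M.~Feigin and A.~Veselov, \emph{Multidimensional Baker--Akhiezer functions and Huygens' principle}, Comm. Math. Phys. \textbf{206} (1999), 533--566.
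\bibitem[EFMV]{EFMV} P.~Etingof, G.~Felder, X.~Ma and A.~Veselov, \emph{On elliptic Calogero--Moser systems for complex crystallographic reflection groups}, J. Algebra \textbf{329} (2011), 107--129.
\bibitem[FV]{FV} M.~Feigin and M.~Vrabec, \emph{Intertwining operator for $AG_2$ Calogero--Moser--Sutherland system}, J. Math. Phys. \textbf{60} (2019), 073503.
\bibitem[Ha]{Ha} W.~K.~Hayman, \emph{The local growth of power series: a survey of the Wiman--Valiron method}, Canad. Math. Bull. \textbf{17} (1974), 317--358.
\bibitem[He1]{He1} G.~J.~Heckman, \emph{A remark on the Dunkl differential-difference operators}, in: Harmonic analysis on reductive groups, Progr. Math. \textbf{101}, Birkh\"auser, 1991, 181--191.
\bibitem[He2]{He2} G.~J.~Heckman, \emph{An elementary approach to the hypergeometric shift operators of Opdam}, Invent. Math. \textbf{103} (1991), 341--350.
\bibitem[OO]{OO} H.~Ochiai and T.~Oshima, \emph{Commuting differential operators of type $B_2$}, Funkcial. Ekvac. \textbf{46} (2003), 297--336.
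\bibitem[OOS]{OOS} H.~Ochiai, T.~Oshima and H.~Sekiguchi, \emph{Commuting families of symmetric differential operators}, Proc. Japan Acad. Ser. A \textbf{70} (1994), 62--66.
\bibitem[OdS]{OdS} H.~Oda and N.~Shimeno, \emph{Spherical functions for small $K$-types}, arXiv preprint, 2017.
\bibitem[Os]{Os} T.~Oshima, \emph{Completely integrable systems associated with classical root systems}, SIGMA \textbf{3} (2007), 061.
\bibitem[OS]{OS} T.~Oshima and H.~Sekiguchi, \emph{Commuting families of differential operators invariant under the action of a Weyl group}, J. Math. Sci. Univ. Tokyo \textbf{2} (1995), 1--75.
\bibitem[Sh]{Sh} V.~A.~Sharafutdinov, \emph{Integral geometry of tensor fields}, VSP, Utrecht, 1994.
\bibitem[Ta]{Ta} K.~Taniguchi, \emph{On the symmetry of commuting differential operators with singularities along hyperplanes}, Int. Math. Res. Not. \textbf{2004}, no.~36, 1845--1867.
\bibitem[Yo]{Yo} H.~Yoshida, \emph{A criterion for the non-existence of an additional integral in Hamiltonian systems with a homogeneous potential}, Physica D \textbf{29} (1987), 128--142.
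\end{thebibliography}
\end{document}
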